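\documentclass[12pt]{amsart}
\usepackage{amssymb}
\input xy
\xyoption{all}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{remark}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}

\def\cA{{\mathcal A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Qb{\bar{\mathbb Q}}
\def\ra{\rightarrow}
\def\rk{{\rm rk}\,}
\def\Hom{{\rm Hom}}
\def\Gal{{\rm Gal}}

\title{Special fibrations and ranks of twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Campana's conjecture on potential density over number fields
forces arbitrarily large rank jumps in cyclic extensions, for every nonzero
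abelian variety. We also construct simply connected special elliptic surfaces
whose smooth fibers have root number $+1$ over every number field.
Together these results give conditional, but not unconditional,
counterexamples to the conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:introduction}

Campana \cite[Conjecture 9.20]{campana} expects two properties of a smooth
projective variety over a number field to be equivalent:
\begin{itemize}
\item it is {\em special}, i.e., has no fibration over an orbifold of
general type;
\item its rational points are {\em potentially dense}, i.e., Zariski dense
over some finite extension of the ground field.
\end{itemize}
The threefolds of Bogomolov and Tschinkel \cite{BT} separate this conjecture
from an earlier one, phrased in terms of \'etale covers. The earlier
conjecture contradicts $abc$ (see \cite{BCJW}, \cite{Ja}). It is therefore
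refuted if the recently announced proof of Vojta's conjecture is correct
(see the account in \cite{SU}; we do not use it). What would remain is

\begin{conj}
\label{conj:c}
Rational points on a special variety over a number field are potentially
dense.
\end{conj}

This is known, for example, for elliptic K3 surfaces \cite{BTK3}. In this
note we prove that it implies a very strong statement about Mordell--Weil
ranks, and we exhibit an elliptic curve for which that statement cannot be
explained by signs of functional equations. We take this as evidence that
Conjecture~\ref{conj:c} fails already for surfaces.

We fall short of a disproof. Theorems~\ref{thm:main} and \ref{thm:even} are
unconditional, but a counterexample follows from them only under a
finiteness hypothesis on ranks which we cannot prove.

\section{Generalities}
\label{sect:gen}

All number fields lie in $\Qb\subset\C$. Specialness, the Kodaira dimension
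$\kappa$ and the fundamental group $\pi_1$ refer to the associated complex
variety. Let $\varphi\,:\,X\ra B$ be a fibration of a smooth projective
variety over a curve. We use the following criterion of Campana
(see \cite{campana}, and \cite[Section 2]{Ba} for this formulation):
$X$ is special provided that
\begin{itemize}
\item $B$ has genus $\le 1$;
\item the geometric generic fiber of $\varphi$ is special (e.g., an abelian
variety);
\item every fiber of $\varphi$ has a component of multiplicity one.
\end{itemize}

Let $A\neq 0$ be an abelian variety over a number field $k$ and $p$ a prime.
For number fields $L\supset K\supset k$ put
$$
r_A(L/K):=\rk A(L)-\rk A(K).
$$
Let $r_A(K,p)\le\infty$ be the supremum of those $N$ for which
$r_A(L/K)\ge N$ holds for {\em infinitely many} cyclic extensions $L/K$ of
degree $p$.

\begin{exam}
\label{exam:dfk}
Let $A$ be an elliptic curve over $\Q$. The conjecture of David, Fearnley and
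Kisilevsky (see \cite{DFK}, \cite{MR}) predicts that
\begin{equation}
\label{eqn:dfk}
r_A(\Q,p)=0\quad\text{ for all } p\ge 7.
\end{equation}
\end{exam}

\begin{theo}
\label{thm:main}
Let $A$ and $p$ be as above. Let $B$ be a smooth projective curve of genus
$\le 1$ over $k$ and $C\ra B$ a $\Z/p$-cover with $r\ge 9$ geometric branch
points. There exist a number field $k_1\supset k$ and a fibration
$\varphi\,:\,X\ra B$ over $k_1$, with $X$ smooth and projective, such that
\begin{itemize}
\item $X$ is special, and $\pi_1(X)=0$ if $B=\P^1$;
\item for every number field $K\supset k_1$ and all but finitely many
$t\in\varphi(X(K))$ the fiber $C_t$ is the spectrum of a field $L_t$, and
$$
r_A(L_t/K)\ge 2(r-3)(p-1)\dim(A);
$$
\item a given field equals $L_t$ for only finitely many $t\in B(K)$.
\end{itemize}
\end{theo}

\begin{coro}
\label{coro:unb}
Conjecture~\ref{conj:c} implies that
$$
\sup_K\, r_A(K,p)=\infty
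$$
for every $A\neq 0$ and every $p$. If this supremum is finite for a single
pair $(A,p)$, then the conjecture fails for a simply connected variety.
\end{coro}

For many $A$, large ranks over large fields are predicted by root numbers.
We write $w(A/K,\rho)$ for the global root number of $A/K$ twisted by a
self-dual Artin representation $\rho$ of $\Gal(\Qb/K)$. The next theorem
provides a case in which they predict nothing, even after descent to a
subfield.

\begin{theo}
\label{thm:even}
Let $a$ be a root of $a^4+(1-64a)^2=0$, put $k=\Q(a)$, and let $E/k$ be the
elliptic curve
$$
y^2+xy=x^3+ax.
$$
\begin{itemize}
\item Let $K$ be any number field and $A/K$ an abelian variety which is
isogenous over $\Qb$ to a product of Galois conjugates of $E$. Then
$w(A/K,\rho)=1$ for all self-dual $\rho$.
\item Let $f\in k[t]$ be squarefree of even degree $\ge 6$, and let
$S\ra\P^1$ be the minimal elliptic surface whose generic fiber is the
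quadratic twist of $E$ by $f$. Then $S$ is special, $\pi_1(S)=0$ and
$\kappa(S)=1$. For every number field $K\supset k$, all smooth fibers $S_t$,
$t\in\P^1(K)$, have $2^\infty$-Selmer groups of even corank. If $S(K)$ is
Zariski dense, this corank is $\ge 2$ for infinitely many $t$.
\end{itemize}
\end{theo}

The closest earlier work known to us is the following. Holmes and Pannekoek
\cite{HP} deduced unbounded ranks of twists from the sufficiency of the
Brauer--Manin obstruction on Kummer varieties. Potential density holds
trivially on those varieties, so a different construction is needed here. We
use locally trivial torsors, as in the theory of Ogg and Shafarevich, in
place of the logarithmic transforms of \cite{BT}. Families with constant
root number go back to Cassels and Schinzel \cite{CS}. The root number
computation in Section~\ref{sect:root} is that of T.~and V.~Dokchitser
\cite{DD1}, who used it to make the sign constantly $-1$. The additional
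point here is the exclusion of all smaller fields of definition.

\section{Torsors}
\label{sect:tors}

Put $G=\Z/p$. Let $B$ be a curve of genus $g\le 1$ over $k$ and $C\ra B$ a
$G$-cover with $r>0$ geometric branch points. Let $U\subset B$ be the
complement of these points and $C_U$ its preimage. Let $I\subset\Z[G]$ be the
augmentation ideal, and put
$$
A':=A\otimes_{\Z} I,\qquad \cA:=(A'\times C_U)/G .
$$
Then $\cA$ is an abelian scheme over $U$. Every $\sigma\ne 1$ in $G$
satisfies
\begin{equation}
\label{eqn:norm}
1+\sigma+\ldots+\sigma^{p-1}=0 \quad\text{ on } A'.
\end{equation}
If $t\in U(K)$ and $C_t$ is the spectrum of a field $L_t$, then
$\cA_t(K)=(A(L_t)\otimes I)^G$. Since $\Q[G]=I_{\Q}\oplus\Q$, we get
\begin{equation}
\label{eqn:rank}
\rk\cA_t(K)=r_A(L_t/K).
\end{equation}

Fix a prime $\ell\neq p$ and put
$$
M:=A'[\ell](\C),\qquad m:=\dim_{\F_\ell}M=2(p-1)\dim(A).
$$
The group $\pi:=\pi_1(U)$ acts on $M$ through $G$. By \eqref{eqn:norm}, a
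vector fixed by some $\sigma\neq 1$ is killed by $p$. Hence $1-\sigma$ is
invertible on $M$, and $M^{\pi}=0$. Since $\pi$ is free of rank $2g+r-1$,
\begin{equation}
\label{eqn:h1}
\dim H^1(\pi,M)=(2g+r-2)\,m.
\end{equation}
This group classifies $\cA[\ell]$-torsors $T$ over $U_{\C}$. The torsor
attached to a cocycle $c$ is the finite \'etale cover with monodromy
$$
x\mapsto \gamma x+c(\gamma),\qquad x\in M,\ \gamma\in\pi .
$$
These covers, with their $\cA[\ell]$-actions, are defined over $\Qb$.

\begin{lemm}
\label{lemm:genus}
Let $T$ be an $\cA[\ell]$-torsor over $U_\C$.
\begin{itemize}
\item The local monodromy of $T$ at each branch point has order $p$ and
exactly one fixed point.
\item If $r\ge 9$ and $T$ is nontrivial, then every component of $T$ has
genus $\ge 2$.
\end{itemize}
\end{lemm}

\begin{proof}
The local monodromy has the form $x\mapsto\sigma x+b$, with $\sigma\neq 1$.
Its only fixed point is $(1-\sigma)^{-1}b$, and translation by this point
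conjugates it to $\sigma$.

A component $T_0$ of $T$ corresponds to an orbit of $\pi$, of some
cardinality $d$. If $T$ is nontrivial it has no section, so $d\ge 2$. Each
local monodromy moves at least $d-1$ points of the orbit, in cycles of length
$p$. By the Hurwitz formula,
$$
2g(T_0)-2\ \ge\ -2d+r(d-1)(1-1/p)\ \ge\ -2d+rd/4\ >\ 0 .
$$
\end{proof}

Given $\cA[\ell]$-torsors $T_1,\ldots,T_n$, with $n\ge 1$, put
$$
Y_i:=(\cA\times_U T_i)/\cA[\ell],\qquad
Y:=Y_1\times_U\ldots\times_U Y_n .
$$
Thus $Y_i$ is the $\cA$-torsor induced by $T_i$, and $Y$ is smooth and
projective over $U$. Let $\varphi\,:\,X\ra B$ be a smooth projective
compactification, with $\varphi^{-1}(U)=Y$.

\begin{prop}
\label{prop:special}
The variety $X$ is special. If $B=\P^1$ then $\pi_1(X)=0$.
\end{prop}

\begin{proof}
Let $\Delta\subset B$ be a small disc centered at a branch point and
$\Delta^*$ the punctured disc. By Lemma~\ref{lemm:genus}, each $T_i$ has a
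section over $\Delta^*$. These sections identify $Y$ with $\cA^n$ over
$\Delta^*$. Under this identification every torsion section of $\cA^n$ over
$\Delta^*$ is a single-valued branch of an algebraic multisection of
$\varphi$. It therefore extends to a holomorphic section $\Delta\ra X$. Such
a section meets the central fiber in a component of multiplicity one. By the
criterion of Section~\ref{sect:gen}, $X$ is special.

Write $(A')^n(\C)=V/\Lambda$. The universal cover of $\varphi^{-1}(\Delta^*)$
is $V\times{\mathbb H}$, where ${\mathbb H}$ is the upper half-plane. The
deck group is generated by $\Lambda$ and
$$
\gamma_0\,:\,(v,s)\mapsto(\sigma v,s+1),
$$
for some $\sigma\neq 1$ in $G$. By \eqref{eqn:norm}, $1-\sigma$ is invertible
on $V$. Given $\lambda\in\Lambda$, put $v=(1-\sigma)^{-1}\lambda$. The class
of $v$ in $V/\Lambda$ is fixed by $\sigma$, and so is killed by $p$. Thus
$\{v\}\times{\mathbb H}$ is preserved by $\lambda\gamma_0$ and maps onto a
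torsion section over $\Delta^*$. Since this section extends to $\Delta$, the
element $\lambda\gamma_0$ is trivial in $\pi_1(X)$. This holds for all
$\lambda$, so $\gamma_0$ and $\Lambda$ have trivial image in $\pi_1(X)$.

The group $\pi_1(Y)$ is an extension of $\pi$ by $\Lambda$, and it surjects
onto $\pi_1(X)$. Hence $\pi_1(X)$ is a quotient of $\pi$ in which the loops
around all branch points are trivial. For $B=\P^1$ such a quotient is
trivial.
\end{proof}

\section{Construction}
\label{sect:const}

Assume now that $r\ge 9$. We work with the diagram

\centerline{
\xymatrix{
T_\mu \ar[dr] & Y \ar[d] \ar@{^{(}->}[r] & X \ar[d]^{\varphi} & \\
              & U \ar@{^{(}->}[r]        & B                  & C \ar[l]
}
}

\noindent
in which
\begin{itemize}
\item $T_1,\ldots,T_n$ represent a basis of $H^1(\pi,M)$;
\item $k_1\supset k$ is a number field over which all $T_i$ are defined, as
$\cA[\ell]$-torsors;
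\item $T_\mu$, for $\mu\in\F_\ell^n$, is the torsor over $U_{k_1}$ with class
$\sum_i\mu_i[T_i]$;
\item $Y$ and $X$ are obtained from $T_1,\ldots,T_n$ as in
Section~\ref{sect:tors}, over $k_1$.
\end{itemize}

\begin{lemm}
\label{lemm:indep}
Let $K\supset k_1$ be a number field. For all but finitely many $t\in U(K)$
\begin{itemize}
\item $C_t$ is the spectrum of a field $L_t$, cyclic of degree $p$ over $K$;
\item the classes $[T_{i,t}]\in H^1(K,\cA_t[\ell])$ are linearly independent.
\end{itemize}
Moreover, each field occurs as $L_t$ for only finitely many $t$.
\end{lemm}

\begin{proof}
We have $2g(C)-2\ge -2p+r(p-1)>0$. For $\mu\neq 0$ the torsor $T_\mu$ is
geometrically nontrivial, so all its geometric components have genus $\ge 2$
(Lemma~\ref{lemm:genus}). By Faltings' theorem \cite{Fa}, the sets $C(K)$ and
$T_\mu(K)$, $\mu\ne 0$, are finite.

Let $t$ lie outside the images of these finitely many finite sets. Then $C_t$
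is a nontrivial $\Z/p$-torsor, and hence the spectrum of a field. For
$\mu\neq 0$ the torsor $T_{\mu,t}$ has no $K$-point, i.e.,
$\sum_i\mu_i[T_{i,t}]\neq 0$.

A cyclic extension of degree $p$ is cut out by $p-1$ characters
$\chi\,:\,\Gal(\Qb/K)\ra G$. If $C_t$ has class $\chi$, then $t$ lifts to a
$K$-point on the corresponding twist of $C$. Applying Faltings' theorem to
these twists gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:special}, and the third is part
of Lemma~\ref{lemm:indep}.

Let $t\in U(K)$ be as in that lemma, and assume that $t\in\varphi(X(K))$.
Then every $Y_{i,t}$ has a $K$-point. Consider the Kummer sequence
$$
0\ra\cA_t(K)/\ell\ra H^1(K,\cA_t[\ell])\ra H^1(K,\cA_t).
$$
The last map sends $[T_{i,t}]$ to $[Y_{i,t}]=0$. Therefore $\cA_t(K)/\ell$
contains $n$ independent elements. Its dimension is
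$\rk\cA_t(K)+\dim\cA_t(K)[\ell]$, and the second term is at most $m$. By
\eqref{eqn:rank} and \eqref{eqn:h1},
$$
r_A(L_t/K)\ \ge\ n-m\ \ge\ (r-3)\,m .
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:unb}]
Enlarge $k$ so that it contains the $p$-th roots of unity. Let $B=\P^1$ and
let $C$ be given by $s^p=f(t)$, with $f$ squarefree of degree $r\ge 9$,
$p\mid r$. The variety $X$ of Theorem~\ref{thm:main} is special and simply
connected. If $X(K)$ is Zariski dense, then $\varphi(X(K))$ is infinite. It
yields infinitely many distinct fields $L_t$, so that
$$
r_A(K,p)\ge 2(r-3)(p-1)\dim(A).
$$
Since $r$ can be taken arbitrarily large, both claims follow.
\end{proof}

The prediction \eqref{eqn:dfk} concerns only the field $\Q$, and so does not
by itself contradict Conjecture~\ref{conj:c}. It gives the following.

\begin{prop}
\label{prop:q}
Assume that $r_A(\Q,p)=0$ for one elliptic curve $A/\Q$ and one prime $p$.
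Then there is a smooth projective, simply connected, special variety $X/\Q$
such that $X(\Q)$ is infinite but not Zariski dense.
\end{prop}

\begin{proof}
There is a geometrically connected $\Z/p$-cover of $\P^1$ over $\Q$
(see \cite[Chapter 4]{Se}). Pulling it back by a general rational function of
degree 5, we obtain a cover $C\ra\P^1$ with $r\ge 10$. Let $X$ be a
compactification of $\cA$, i.e., take $n=1$ and $T_1$ trivial in
Section~\ref{sect:tors}. Then Proposition~\ref{prop:special} applies, and the
zero section provides infinitely many rational points.

As in Lemma~\ref{lemm:indep}, the map $t\mapsto L_t$ is defined on a cofinite
subset of $U(\Q)$ and has finite fibers. By \eqref{eqn:rank} and the
assumption, $\cA_t(\Q)$ is finite for all but finitely many $t$. It embeds in
$A(L_t)^{p-1}$, and the order of the torsion of $A(L_t)$ is bounded in terms
of $p$, by Merel's theorem \cite{Me}. Hence $X(\Q)$ lies in the union of
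finitely many fibers and of $\cA[N]$, for some $N\ge 1$.
\end{proof}

\section{Root numbers}
\label{sect:root}

We use three known facts.
\begin{itemize}
\item Let $E$ be an elliptic curve over a local field of characteristic zero
and $\tau$ a self-dual Artin representation. The local root number
$w(E,\tau)$ equals $(-1)^{\dim\tau}$ in the archimedean case. It equals
$\det\tau(-1)$ if $E$ has good reduction, where $\det\tau$ is regarded as a
character via class field theory \cite{Ro}.
\item Global root numbers are multiplicative in direct sums and invariant
under induction \cite{Ta}.
\item If an elliptic curve $E$ over a number field $K$ has a $K$-rational
$2$-isogeny, then $w(E/K)=(-1)^s$, where $s$ is the $\Z_2$-corank of its
$2^\infty$-Selmer group (see \cite{DD2}, \cite{Ce}).
\end{itemize}

From now on $a$, $k$ and $E$ are as in Theorem~\ref{thm:even}.

\begin{lemm}
\label{lemm:curve}
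The field $k$ is totally complex of degree $4$, and $E$ has good reduction at
all finite places of $k$. The four conjugates of $E$ are pairwise
nonisogenous over $\Qb$ and have no complex multiplication.
\end{lemm}

\begin{proof}
The element $i=a^2/(1-64a)$ satisfies $i^2=-1$, and
$$
a^2+64\,i\,a-i=0 .
$$
The discriminant of this equation is $4(i-2^{10})$. It is not a square in
$\Q(i)$, since the norm $2^{20}+1$ of $i-2^{10}$ is not a square in $\Q$.
This proves the claim about $k$.

The number $a$ is a root of
$$
P(z)=z^4+4096z^2-128z+1,
$$
so it is a unit. So is $1-64a$, whose square is $-a^4$. The given equation of
$E$ is integral, with
$$
c_4=1-48a,\qquad {\rm disc}=a^2(1-64a).
$$
The discriminant is a unit, so $E$ has good reduction everywhere.

Fix a place of $\Qb$ over $5$. In characteristic $5$ an elliptic curve is
supersingular if and only if $j=0$. Thus the conjugate of $E$ attached to a
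root $z$ of $P$ has supersingular reduction if and only if $48z\equiv 1$,
i.e., $z\equiv 2$. We have
$$
P\equiv z^4+z^2+2z+1,\qquad P(2)\equiv 0,\qquad P'(2)\equiv 3 \pmod 5 .
$$
Hence exactly one of the four conjugates has supersingular reduction at this
place. It is not isogenous to any of the other three. The Galois group
permutes the conjugates transitively and preserves the relation of isogeny,
so no two of them are isogenous. This also excludes complex multiplication,
since all conjugates of a CM curve are isogenous over $\Qb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
For a root $z$ of $P$ let $E_z$ be the corresponding conjugate of $E$. Let
$F\supset\Q(z)$ be a number field and $\tau$ a self-dual Artin representation
of $\Gal(\Qb/F)$. By Lemma~\ref{lemm:curve}, all infinite places of $F$ are
complex, and their number $[F:\Q]/2$ is even. The product of their
contributions to $w(E_z/F,\tau)$ is therefore $1$, and
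\begin{equation}
\label{eqn:w}
w(E_z/F,\tau)=\prod_{v\nmid\infty}\det\tau_v(-1)
=\prod_{v\mid\infty}\det\tau_v(-1)=1,
\end{equation}
where the second equality is Artin reciprocity.

Now let $K$ and $A$ be as in the theorem, and put
$$
\tau_z:=\Hom_{\Qb}(E_z,A)\otimes\Q .
$$
This is an Artin representation of $\Gal(\Qb/K(z))$. It is defined over $\Q$,
and so is self-dual. The curves $E_z$ are pairwise nonisogenous and have
endomorphism ring $\Z$. Hence evaluation gives an isomorphism of rational
Tate modules
$$
\bigoplus_z\ \tau_z\otimes V_\ell(E_z)\ \simeq\ V_\ell(A).
$$
The group $\Gal(\Qb/K)$ permutes the summands in the same way as it permutes
the roots of $P$. The stabilizer of $z$ is $\Gal(\Qb/K(z))$. Thus $V_\ell(A)$
is the sum, over representatives $z$ of the orbits, of the representations
induced from $\tau_z\otimes V_\ell(E_z)$. By \eqref{eqn:w},
$$
w(A/K,\rho)=\prod_{z} w\bigl(E_z/K(z),\,\tau_z\otimes\rho\bigr)=1,
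$$
where $z$ runs over the same representatives.

The surface $S$ is a compactification of $\cA$, for $A=E$, $p=2$ and the
cover $s^2=f(t)$. It is special and simply connected by
Proposition~\ref{prop:special}. Its singular fibers are $r=\deg(f)$ fibers of
type $I_0^*$. So $\chi({\mathcal O}_S)=r/2$, and $K_S$ is $r/2-2\ge 1$ times
the class of a fiber. This gives $\kappa(S)=1$.

A smooth fiber $S_t$, $t\in\P^1(K)$, is a quadratic twist of $E$ over $K$.
Its root number is $1$, by the first part of the theorem. The point $(0,0)$
of $E$ has order $2$, so $S_t$ has a $K$-rational $2$-isogeny. Hence its
$2^\infty$-Selmer corank is even.

Finally, suppose that only finitely many $S_t$ have positive rank over $K$.
By Merel's theorem, $S(K)$ then lies in finitely many fibers and torsion
multisections. So if $S(K)$ is Zariski dense, the rank is positive for
infinitely many $t$. For these $t$ the Selmer corank is positive and even.
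\end{proof}

\begin{rema}
\label{rem:heur}
The following is a heuristic, and is not used above. A quadratic twist of an
elliptic curve over $\Q$ by $d$, with root number $1$, is expected to have
positive rank with probability $|d|^{-1/4+o(1)}$ (see \cite{CKRS}). Suppose
that the same holds for twists of $E$ over $K$, with $|d|$ replaced by the
norm of the relative discriminant. There are about $H^2$ points
$t\in\P^1(K)$ of relative height about $H$, and for these the norm is
typically about $H^{\deg(f)}$. For $\deg(f)>8$ the expected number of fibers
of $S$ of positive rank is then finite, for every $K$.

If $B$ has genus one, much less is needed: $B(K)$ has only $(\log H)^{O(1)}$
points of height $\le H$, so any power saving in the probability would
suffice. Nevertheless, by Theorem~\ref{thm:main}, Conjecture~\ref{conj:c}
requires infinitely many twists of $E$ of rank $\ge 2r-6$ in such a family,
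over some $K$. We therefore expect that $S$ is a counterexample to
Conjecture~\ref{conj:c} for sufficiently general $f$ of large degree.
\end{rema}

\begin{thebibliography}{99}

\bibitem{Ba}
{\scshape F.~Bartsch} -- New examples of geometrically special varieties: K3
surfaces, Enriques surfaces, and algebraic groups, {\tt arXiv:2502.09400}.

\bibitem{BCJW}
{\scshape F.~Bartsch, F.~Campana, A.~Javanpeykar \& O.~Wittenberg} -- The
Weakly Special Conjecture contradicts orbifold Mordell, and hence the abc
conjecture, {\tt arXiv:2410.06643}.

\bibitem{BTK3}
{\scshape F.~Bogomolov \& Y.~Tschinkel} -- Density of rational points on
elliptic K3 surfaces, \emph{Asian J. Math.} \textbf{4} (2000).

\bibitem{BT}
{\scshape F.~Bogomolov \& Y.~Tschinkel} -- Special elliptic fibrations,
arXiv preprint, 2003.

\bibitem{campana}
{\scshape F.~Campana} -- Orbifolds, special varieties and classification
theory, \emph{Ann. Inst. Fourier} \textbf{54} (2004), p.~499--630.

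\bibitem{CS}
{\scshape J.~W.~S. Cassels \& A.~Schinzel} -- Selmer's conjecture and families
of elliptic curves, \emph{Bull. London Math. Soc.} \textbf{14} (1982).

\bibitem{Ce}
{\scshape K.~\v{C}esnavi\v{c}ius} -- The $p$-parity conjecture for elliptic
curves with a $p$-isogeny, \emph{J. reine angew. Math.} \textbf{719} (2016).

\bibitem{CKRS}
{\scshape J.~B. Conrey, J.~P. Keating, M.~O. Rubinstein \& N.~C. Snaith} -- On
the frequency of vanishing of quadratic twists of modular $L$-functions, in
\emph{Number theory for the millennium I}, A K Peters, 2002.

\bibitem{DFK}
{\scshape C.~David, J.~Fearnley \& H.~Kisilevsky} -- Vanishing of
$L$-functions of elliptic curves over number fields, in \emph{Ranks of
elliptic curves and random matrix theory}, Cambridge Univ. Press, 2007.

\bibitem{DD1}
{\scshape T.~Dokchitser \& V.~Dokchitser} -- Elliptic curves with all
quadratic twists of positive rank, \emph{Acta Arith.} \textbf{137} (2009).

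\bibitem{DD2}
{\scshape T.~Dokchitser \& V.~Dokchitser} -- Root numbers and parity of ranks
of elliptic curves, \emph{J. reine angew. Math.} \textbf{658} (2011).

\bibitem{Fa}
{\scshape G.~Faltings} -- Endlichkeitss\"atze f\"ur abelsche Variet\"aten
\"uber Zahlk\"orpern, \emph{Invent. Math.} \textbf{73} (1983).

\bibitem{HP}
{\scshape D.~Holmes \& R.~Pannekoek} -- The Brauer--Manin obstruction on Kummer
varieties and ranks of twists of abelian varieties, \emph{Bull. London Math.
Soc.} \textbf{47} (2015).

\bibitem{Ja}
{\scshape A.~Javanpeykar} -- Calabi--Yau fibrations and orbifold Mordell,
{\tt arXiv:2611.27727}.

\bibitem{MR}
{\scshape B.~Mazur \& K.~Rubin} -- Arithmetic conjectures suggested by the
statistical behavior of modular symbols, \emph{Exp. Math.} \textbf{32} (2023).

\bibitem{Me}
{\scshape L.~Merel} -- Bornes pour la torsion des courbes elliptiques sur les
corps de nombres, \emph{Invent. Math.} \textbf{124} (1996).

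\bibitem{Ro}
{\scshape D.~Rohrlich} -- Galois theory, elliptic curves, and root numbers,
\emph{Compositio Math.} \textbf{100} (1996).

\bibitem{Se}
{\scshape J.-P. Serre} -- \emph{Topics in Galois theory}, Jones and Bartlett,
1992.

\bibitem{Ta}
{\scshape J.~Tate} -- Number theoretic background, in \emph{Automorphic forms,
representations and $L$-functions}, Proc. Sympos. Pure Math. 33, Part 2, 1979.

\bibitem{SU}
On Serre's uniformity question and the Bombieri--Lang conjecture,
{\tt arXiv:2612.13015}.

\end{thebibliography}

\end{document}
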